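\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.3in]{geometry}
\usepackage[linktocpage=true, colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{theorem1*}{Theorem 1}
\newtheorem*{theorem2*}{Theorem 2}
\newtheorem*{theorem3*}{Theorem 3}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\res}{\upharpoonright}
\newcommand{\dn}{{\downarrow}}
\newcommand{\MA}{\textsf{MA}}
\newcommand{\KC}{\textsf{KC}}

\begin{document}

\title[Every Aronszajn Tree Can Be Strongly Non-Saturated]{Every Aronszajn Tree Can Be Strongly Non-Saturated \\ Without Weak Kurepa Trees}
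\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
From an inaccessible cardinal, we construct a model with no weak Kurepa trees in which every Aronszajn tree has $2^{\omega_1}$ pairwise strongly almost disjoint subtrees. The common value of $2^\omega$ and $2^{\omega_1}$ can be any cardinal of cofinality at least $\omega_2$. From a supercompact cardinal, the model can also satisfy the indestructible guessing model principle. These results extend theorems of Krueger and Stejskalov\'a, who obtained one tree with $\omega_2$ such subtrees. We also prove a dichotomy under $\MA_{\omega_2}$: either Chang's conjecture holds and all Aronszajn trees are saturated, or it fails and all of them are strongly non-saturated.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a \emph{subtree} of an Aronszajn tree we mean an uncountable downwards closed subset of it. Two subtrees are \emph{almost disjoint} when they share only countably many nodes, and the tree is \emph{saturated} when it does not have $\omega_2$ pairwise almost disjoint subtrees. K\"onig, Larson, Moore, and Veli\v{c}kovi\'{c} isolated this property in their work on the five element basis theorem, and under \textsf{PFA} all Aronszajn trees have it (\cite{KLMV}). In the other direction, Todor\v{c}evi\'{c} used a Kurepa tree to build a non-saturated Aronszajn tree (see \cite{bases}). Moore asked whether the Kurepa tree is needed (\cite{moore}), and Krueger and Stejskalov\'a showed that it is not (\cite{KS1}).

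Following Krueger and Martinez Mendoza \cite{KM}, two subtrees are \emph{strongly almost disjoint} when their intersection is a finite union of chains, and a tree with $\omega_2$ pairwise strongly almost disjoint subtrees is \emph{strongly non-saturated}. Such a family has size at most $2^\omega$, because every subtree includes a countably infinite antichain and no two members of the family include the same one. A strongly non-saturated Aronszajn tree was forced from $\Box_{\omega_1}$ in \cite{KM}, where it was asked whether one can exist in the absence of weak Kurepa trees. The main theorem of Krueger and Stejskalov\'a \cite{KS2} gives a positive answer from an inaccessible cardinal. They also combined such a tree with the c.c.c.\ indestructible failure of the Kurepa hypothesis, using a Mahlo cardinal, and with the indestructible guessing model principle \textsf{IGMP}, using a supercompact cardinal.

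In these constructions the tree is added generically along with its subtrees, and there are $\omega_2$ subtrees. We show that the three theorems of \cite{KS2} hold for \emph{all} Aronszajn trees at once, from the same large cardinals, and that in the last two the number of subtrees can be arbitrarily large. The starting point is a c.c.c.\ forcing which adds the subtrees to a tree given in advance.

\begin{theorem1*}
If Chang's conjecture fails, then any given Aronszajn tree is a strongly non-saturated Aronszajn tree in some c.c.c.\ extension. Under $\MA_{\omega_2}$, the following are equivalent:
\begin{enumerate}
\item Chang's conjecture fails;
\item some Aronszajn tree is non-saturated;
\item every Aronszajn tree is strongly non-saturated.
\end{enumerate}
If there is a Mahlo cardinal, then in some generic extension of $L$, \textup{(3)} holds and no c.c.c.\ forcing adds a Kurepa tree.
\end{theorem1*}

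Our main result is the following.

\begin{theorem2*}
Let $\kappa$ be inaccessible and let $\lambda$ be a cardinal with $\cf(\lambda) \ge \kappa$. Then $L$ has a generic extension, by a proper $\kappa$-c.c.\ forcing, in which:
\begin{enumerate}
\item $\kappa = \omega_2$ and $2^\omega = 2^{\omega_1} = \lambda$;
\item every Aronszajn tree has $\lambda$ pairwise strongly almost disjoint subtrees;
\item every tree of height and size $\omega_1$ with no cofinal branch is special;
\item there is no weak Kurepa tree.
\end{enumerate}
When $\lambda = \kappa$, the same is true with $V$ in place of $L$.
\end{theorem2*}

The theorem is sharp in three respects. No Aronszajn tree has more than $2^{\omega_1}$ subtrees. The cofinality of $2^{\omega_1}$ is always at least $\omega_2$. And by a theorem of Solovay, (4) implies that $\omega_2$ is inaccessible in $L$.

\begin{theorem3*}
Let $\kappa$ be supercompact and let $\lambda \ge \kappa$ satisfy $\lambda^{<\kappa} = \lambda$. Then there is a generic extension satisfying \textup{(1)--(4)} of Theorem 2 together with \textsf{IGMP}.
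\end{theorem3*}

The forcing for Theorems 2 and 3 has two parts. The first uses finite conditions to collapse $\kappa$ and to add a function on pairs from a set of size $\lambda$ which is unbounded in the sense of Todor\v{c}evi\'{c} \cite{todorchang}. Its side conditions are a version of Krueger's adequate sets \cite{adequate}, which we extend to $\lambda$ by means of Kurepa families. Other side condition methods for producing large families of this general kind are due to Zapletal \cite{zapletal} and Koszmider \cite{koszmider}. The second part is a c.c.c.\ iteration which treats the trees one at a time. Bounding the intersections in advance in order to get the c.c.c.\ goes back to Baumgartner \cite{almostdisjoint}. The use of an unbounded function for this purpose, and the device of copying a condition into a small model, are taken from \cite{KS2}.

The main difficulty is to show that the quotients of the whole iteration add no branches. In \cite{KS2} this is approached through Y-properness, which we neither use nor claim for our forcing. We prove instead that every finite power of a quotient is proper, in a uniform way, and deduce the approximation property. This is in the spirit of the fact that a forcing with c.c.c.\ square has the approximation property (see \cite{unger}).

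\bigskip

All trees have height at most $\omega_1$. They need not have a root or be Hausdorff. A \emph{weak Kurepa tree} is a tree of height and size $\omega_1$ with more than $\omega_1$ cofinal branches, and a tree is \emph{special} if it is a countable union of antichains. We write $T \res \gamma$ for the set of nodes of height less than $\gamma$, $x \res \gamma$ for the node of height $\gamma$ at or below $x$, and $X\dn$ for the downward closure of a set or node $X$. Let $\Delta(x,y)$ be the order type of $x\dn \cap y\dn$. A set is \emph{finitely generated} if it is included in $X\dn$ for some finite $X$. The strongly almost disjoint subtrees which we produce always have finitely generated intersections. Finite sets count as countable.

\section{Adding Subtrees to a Given Tree}

We begin with a standard two-sided form of the lemma of Baumgartner, Malitz, and Reinhardt \cite{BMR}.

\begin{lemma}\label{bmr}
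Let $T$ be a tree with no uncountable chain, and let $\langle a_\alpha : \alpha \in S \rangle$ be an uncountable sequence of pairwise disjoint finite subsets of $T$. Then there are disjoint uncountable $S_0, S_1 \subseteq S$ such that for $\alpha \in S_0$ and $\beta \in S_1$, every member of $a_\alpha$ is incomparable with every member of $a_\beta$.
\end{lemma}

\begin{proof}
We may assume that the sets $a_\alpha$ have the same size, and treat the finitely many pairs of coordinates in turn. So it suffices to shrink given uncountable $X, Y \subseteq T$ to uncountable sets which are elementwise incomparable. Let $C_X$ be the set of nodes lying below uncountably many members of $X$, and define $C_Y$ likewise. If some $t \in C_X$ fails to lie below uncountably many of the members of $Y$, take the members of $X$ above $t$ and the members of $Y$ incomparable with $t$. The symmetric case is the same.

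Otherwise each node of $C_X$ lies below all but countably many members of $Y$, and vice versa. Then $C = C_X = C_Y$ is a downwards closed chain, hence countable. Send each element of $(X \cup Y) \setminus C$ to the minimal node of $T \setminus C$ at or below it. This map is countable-to-one, so $X \setminus C$ and $Y \setminus C$ have uncountable subsets with disjoint images. These are as required.
\end{proof}

For the rest of the section, fix a set $I$ and a function $e : [I]^2 \to \omega_1 + 1$. The value $\omega_1$ will mark pairs on which no restriction is imposed, and is not needed until Section 5. For disjoint $F, F' \subseteq I$, write $e(F,F') \ge \gamma$ if $e(\xi,\eta) \ge \gamma$ for all $\xi \in F$ and $\eta \in F'$.

\begin{definition}
A poset $\q$ is \emph{$e$-c.c.} if for all $\gamma < \omega_1$, all conditions $\langle q_\alpha : \alpha < \omega_1 \rangle$, and all pairwise disjoint finite subsets $\langle F_\alpha : \alpha < \omega_1 \rangle$ of $I$, there are $\alpha \ne \beta$ such that $q_\alpha$ and $q_\beta$ are compatible and $e(F_\alpha,F_\beta) \ge \gamma$. The function $e$ is \emph{unbounded} if the trivial poset is $e$-c.c.
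\end{definition}

\begin{lemma}\label{ecc}
Assume that $e$ is unbounded.
\begin{enumerate}
\item If $\langle F_\alpha : \alpha < \omega_1 \rangle$ is a sequence of pairwise disjoint finite subsets of $I$, $\gamma < \omega_1$, and $S_0, S_1 \subseteq \omega_1$ are disjoint and uncountable, then $e(F_\alpha,F_\beta) \ge \gamma$ for some $\alpha \in S_0$ and $\beta \in S_1$.
\item A poset is $e$-c.c.\ iff it is c.c.c.\ and forces that $e$ is unbounded.
\item A finite support iteration of $e$-c.c.\ posets is $e$-c.c.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) List $S_0$ and $S_1$ as $\langle \alpha_i : i < \omega_1 \rangle$ and $\langle \beta_i : i < \omega_1 \rangle$, and apply unboundedness to the sets $F_{\alpha_i} \cup F_{\beta_i}$.

(2) An $e$-c.c.\ poset is clearly c.c.c. Suppose that $q$ forces $\langle \dot F_\alpha : \alpha < \omega_1 \rangle$ to be a sequence of pairwise disjoint finite sets. Choose $q_\alpha \le q$ deciding $\dot F_\alpha$ to be $F_\alpha$, and thin the $F_\alpha$ out to a $\Delta$-system. Its root is empty, since two of the conditions are compatible, so the $e$-c.c.\ applies. For the converse, given $\omega_1$ conditions in a c.c.c.\ poset, some condition forces uncountably many of them into the generic filter. Apply unboundedness in that extension.

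(3) Successor steps follow from (2). At a limit step, thin out so that the supports form a $\Delta$-system, and apply the inductive hypothesis at a stage above the root.
\end{proof}

For a tree $T$, let $\Sp(T)$ be the poset of finite partial functions from $T$ to $\omega$ which are injective on chains. It forces that $T$ is special.

\begin{lemma}\label{special}
If $e$ is unbounded and $T$ has no uncountable chain, then $\Sp(T)$ is $e$-c.c.
\end{lemma}

\begin{proof}
Thin out the given conditions so that their domains form a $\Delta$-system and they agree on the root. Apply Lemma \ref{bmr} to the parts outside of the root, and then Lemma \ref{ecc}(1).
\end{proof}

\begin{definition}
Let $T$ be an Aronszajn tree. A condition in $\q(T,e)$ is a function $q$ from a finite subset of $I$ into $[T]^{<\omega}$ such that for distinct $\xi, \eta \in \dom(q)$,
$$
q(\xi)\dn \cap q(\eta)\dn \subseteq T \res e(\xi,\eta).
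$$
Let $q' \le q$ if $\dom(q) \subseteq \dom(q')$, $q(\xi) \subseteq q'(\xi)$ for all $\xi \in \dom(q)$, and
$$
q'(\xi)\dn \cap q'(\eta)\dn = q(\xi)\dn \cap q(\eta)\dn
$$
for all distinct $\xi, \eta \in \dom(q)$ with $e(\xi,\eta) < \omega_1$.
\end{definition}

The \emph{nodes of $q$} are the members of the sets $q(\xi)$. We read $q(\xi)$ as $\emptyset$ when $\xi \notin \dom(q)$, and let $q \oplus q'$ be the function $\xi \mapsto q(\xi) \cup q'(\xi)$ on $\dom(q) \cup \dom(q')$.

\begin{thm}\label{ccc}
If $T$ is Aronszajn and $e$ is unbounded, then $\q(T,e)$ is $e$-c.c. So is any suborder of it which contains $q \oplus q'$ whenever it contains $q$ and $q'$ and $q \oplus q'$ is a condition.
\end{thm}

\begin{proof}
Let $\langle (q_\alpha,F_\alpha) : \alpha < \omega_1 \rangle$ and $\gamma_0 < \omega_1$ be given. After thinning out and reindexing, the domains form a $\Delta$-system with root $a$, and the sets $F'_\alpha = F_\alpha \cup (\dom(q_\alpha) \setminus a)$ are pairwise disjoint. By pressing down, and since the levels of $T$ are countable, there are a countable $\gamma \ge \gamma_0$ and an uncountable set $S$ of limit ordinals above $\gamma$ such that for $\alpha \in S$:
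\begin{enumerate}
\item[(a)] if $x$ and $y$ are nodes of $q_\alpha$, possibly equal, then $\Delta(x,y) < \gamma$ or $\Delta(x,y) \ge \alpha$;
\item[(b)] every countable value of $e$ on $[a]^2$ is less than $\gamma$;
\item[(c)] for $\xi \in a$, the set $q_\alpha(\xi)\dn \cap (T \res (\gamma+1))$ does not depend on $\alpha$.
\end{enumerate}
By (a), each node of $q_\alpha$ has height less than $\gamma$ or at least $\alpha$. Let $B_\alpha$ be the set of nodes of the second kind.

For each $\nu < \omega_1$, choose a finite subset $C_\nu$ of level $\nu$ which equals $\{ x \res \nu : x \in B_\alpha \}$ for uncountably many $\alpha \in S$ above $\nu$. By Lemma \ref{bmr}, there are $\gamma < \nu < \nu'$ such that $C_\nu$ and $C_{\nu'}$ are elementwise incomparable. Choose disjoint uncountable $S_0, S_1 \subseteq S \setminus (\nu'+1)$ such that $B_\alpha$ projects onto $C_\nu$ for $\alpha \in S_0$ and onto $C_{\nu'}$ for $\alpha \in S_1$. By Lemma \ref{ecc}(1), fix $\alpha \in S_0$ and $\beta \in S_1$ with $e(F'_\alpha,F'_\beta) \ge \nu$. Note that
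\begin{equation}\label{low}
q_\alpha(\xi)\dn \cap q_\beta(\eta)\dn \subseteq T \res \nu \quad \text{for all } \xi \text{ and } \eta.
\end{equation}
It suffices to show that $q = q_\alpha \oplus q_\beta$ is a condition extending $q_\alpha$ and $q_\beta$.

\textbf{Claim:} For $\xi, \eta \in \dom(q_\alpha)$, $q_\beta(\xi)\dn \cap q_\alpha(\eta)\dn \subseteq q_\alpha(\xi)\dn$. The same holds with $\alpha$ and $\beta$ exchanged.

\emph{Proof:} Let $z$ be in the intersection. Then $\xi \in a$, and $z$ has height less than $\nu < \alpha$ by (\ref{low}). If the height of $z$ is at most $\gamma$, use (c). Otherwise (c) gives $x \in q_\alpha(\xi)$ with $z \res \gamma \le x$. Fix $y \in q_\alpha(\eta)$ with $z \le y$. Then $\Delta(x,y) > \gamma$, so $\Delta(x,y) \ge \alpha$ by (a), and therefore $z \le x$. The other half is symmetric, and the claim is proved.

Consider distinct $\xi, \eta \in \dom(q_\alpha)$ with $e(\xi,\eta) < \omega_1$. By the claim,
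$$
q(\xi)\dn \cap q(\eta)\dn = (q_\alpha(\xi)\dn \cap q_\alpha(\eta)\dn) \cup (q_\beta(\xi)\dn \cap q_\beta(\eta)\dn).
$$
The second term is empty unless $\xi, \eta \in a$, in which case it equals the first by (b) and (c). So the intersection in $q$ is the same as in $q_\alpha$. Pairs from $\dom(q_\beta)$ are handled in the same way. For the remaining pairs, $\xi \in \dom(q_\alpha) \setminus a$ and $\eta \in \dom(q_\beta) \setminus a$, so $e(\xi,\eta) \ge \nu$ and (\ref{low}) applies.
\end{proof}

Call an Aronszajn tree \emph{bushy} if it has infinitely many minimal nodes, each with uncountably many nodes above it.

\begin{lemma}\label{generic}
Suppose that $T$ is bushy and $e$ takes only countable values. There are $|I| \cdot \omega_1$ dense subsets of $\q(T,e)$ such that for any filter $G$ meeting them, the sets $U_\xi = \bigcup_{q \in G} q(\xi)\dn$, for $\xi \in I$, are subtrees with pairwise finitely generated intersections.
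\end{lemma}

\begin{proof}
Given $q$, $\xi \in I$, and $\alpha < \omega_1$, choose a minimal node not below any node of $q$, and a node $x$ above it of height at least $\alpha$. Adding $x$ to $q(\xi)$ changes no intersection, so it gives an extension of $q$. Thus the conditions for which $q(\xi)$ has a member of height at least $\alpha$ are dense. If $G$ meets these sets, then each $U_\xi$ is uncountable. For $\xi \ne \eta$, choose $q \in G$ with both in its domain. Then $U_\xi \cap U_\eta \subseteq q(\xi)\dn$ by the definition of the order.
\end{proof}

\begin{lemma}\label{bushy}
Every Aronszajn tree $T$ has a subset $T'$ which is a bushy Aronszajn tree in the inherited order, and such that whenever two subtrees of $T'$ have finitely generated intersection, so do their downward closures in $T$.
\end{lemma}

\begin{proof}
Let $T^*$ be the set of nodes with uncountably many nodes above them. As $T$ is Aronszajn, each member of $T^*$ has two incomparable extensions in $T^*$. Fix a countable $M \prec H(\omega_2)$ containing $T$, assuming without loss of generality that $T \in H(\omega_2)$, and fix a node $t$ of height $M \cap \omega_1$. By elementarity, each $u < t$ is in $T^* \cap M$ and has an extension in $T^* \cap M$ which is incomparable with $t$. So we can choose $t_n \in T^* \cap M$ for $n < \omega$, each incomparable with $t$, such that $t_{n+1}$ lies above the predecessor of $t$ on the level of $t_n$. These nodes form an antichain, and $t_m\dn \cap t_n\dn \subseteq t\dn$ for $m \ne n$.

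Let $T'$ consist of the nodes at or above some $t_n$. If $U$ and $W$ are subtrees of $T'$ and $U \cap W \subseteq X\dn$, then $U\dn \cap W\dn \subseteq (X \cup \{t\})\dn$ in $T$.
\end{proof}

\section{The Main Theorems: Part 1}

We use two known results, which are also quoted in \cite[Section 4]{KS2}. Todor\v{c}evi\'{c} \cite{todorchang} proved that Chang's conjecture fails iff there is an unbounded function $e : [\omega_2]^2 \to \omega_1$. Jensen and Schlechta \cite{JS} proved that if $\kappa$ is Mahlo, then after forcing with $\col(\omega_1,<\kappa)$ there is no Kurepa tree in any c.c.c.\ extension.

\begin{proof}[Proof of Theorem 1]
Assume that Chang's conjecture fails, and fix an unbounded $e : [\omega_2]^2 \to \omega_1$. Let $T$ be an Aronszajn tree and let $T'$ be as in Lemma \ref{bushy}. The two-step iteration $\Sp(T) * \dot\q(T',e)$ is c.c.c.\ by Lemmas \ref{ecc} and \ref{special} and Theorem \ref{ccc}. In the extension $T$ is special, hence Aronszajn, and it is strongly non-saturated by Lemmas \ref{generic} and \ref{bushy}.

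If $\MA_{\omega_2}$ holds, we can apply it to $\q(T',e)$ and the dense sets of Lemma \ref{generic}. So (1) implies (3), and (3) trivially implies (2). That (2) implies (1) is well known. Indeed, suppose that $\langle U_\xi : \xi < \omega_2 \rangle$ are almost disjoint subtrees of $T$. Chang's conjecture gives an uncountable $X \subseteq \omega_2$ and $\delta < \omega_1$ such that $U_\xi \cap U_\eta \subseteq T \res \delta$ for distinct $\xi, \eta \in X$. Then level $\delta$ of $T$ has uncountably many disjoint non-empty subsets, which is impossible.

Finally, let $\kappa$ be Mahlo. Force over $L$ with $\col(\omega_1,<\kappa)$, and then with a c.c.c.\ poset forcing $\MA_{\omega_2}$. By the theorem of Jensen and Schlechta, no further c.c.c.\ extension has a Kurepa tree. Chang's conjecture fails because $0^\#$ does not exist, so (3) holds.
\end{proof}

Chang's conjecture is preserved by c.c.c.\ forcing. So the hypothesis of the first statement of Theorem 1 is necessary, and we also obtain the following.

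\begin{corollary}
Chang's conjecture is equiconsistent with the conjunction of $\MA_{\omega_2}$ and the saturation of all Aronszajn trees.
\end{corollary}

\section{Adequate Sets}

From now on, $\kappa$ is inaccessible and $\lambda \ge \kappa$ is a cardinal with $\lambda^{<\kappa} = \lambda$. In particular, $\cf(\lambda) \ge \kappa$. Our side conditions depend on the following principle.

\begin{definition}
Let $\KC(\kappa,\lambda)$ state that there is a family $\mathcal K \subseteq [\lambda]^{<\kappa}$ such that for every countable $x \subseteq \lambda$, some member of $\mathcal K$ includes $x$, and $\{ x \cap z : z \in \mathcal K \}$ is countable.
\end{definition}

Such a family consisting of countable sets is called a \emph{cofinal Kurepa family}. By a theorem of Todor\v{c}evi\'{c}, if $V = L$ then there is a cofinal Kurepa family on every infinite set (\cite[Section 7.6]{walks}; see also \cite[Section 2]{brian}).

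\begin{lemma}\label{KC}
The principle $\KC(\kappa,\lambda)$ holds if $\lambda = \kappa$ or if $V = L$. It is also forced by $\col(\omega,<\mu)$ for any inaccessible $\mu < \kappa$.
\end{lemma}

\begin{proof}
If $\lambda = \kappa$, use the ordinals below $\kappa$. If $V = L$, use the theorem just quoted. In the last case let $\mathcal K = ([\lambda]^{<\mu})^V$. By the $\mu$-c.c., each countable $x \subseteq \lambda$ in the extension is included in some $z_0 \in \mathcal K$. The set $x \cap z$ is determined by $z_0 \cap z$, and $\mathcal P(z_0)^V$ has become countable.
\end{proof}

Assume $\KC(\kappa,\lambda)$. Since $\lambda^\omega = \lambda$, we can fix a transitive set $\Omega \supseteq \lambda$ of size $\lambda$ which contains all of its countable subsets. Using a bijection, fix a family $\mathcal K \subseteq [\Omega]^{<\kappa}$ with the two properties above. We may close $\mathcal K$ under finite intersections. A \emph{trace} of a countable $x \in \Omega$ is a set $x \cap z$ with $z \in \mathcal K$. So $x$ has countably many traces, $x$ is one of them, and a trace of a trace of $x$ is a trace of $x$.

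\begin{definition}
Let $\mathcal X$ be the set of countable $K \subseteq \Omega$ such that $\delta_K = K \cap \omega_1$ is a non-zero ordinal and, for each countable $x \in K$, all elements and all traces of $x$ belong to $K$.
\end{definition}

A \emph{model} is an elementary substructure of $H(\chi)$, for some sufficiently large regular $\chi$, which contains $\kappa$, $\lambda$, $\Omega$, and $\mathcal K$. If $M$ is a countable model, then $M \cap \Omega \in \mathcal X$. A model $N$ is \emph{suitable} if $|N| < \kappa$, $N \cap \kappa \in \kappa$, and $[N]^\omega \subseteq N$. Since $\kappa$ is inaccessible, every set belongs to a suitable model. Any member of a suitable model $N$ of size less than $\kappa$ is a subset of $N$.

\begin{definition}
For $K \in \mathcal X$ and a set $Y$, write $K \unlhd Y$ if $\delta_K \subseteq Y$ and:
\begin{enumerate}
\item[(i)] for each countable $x \in K$, the set $x \cap Y$ is a trace of $x$ and belongs to $Y$;
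\item[(ii)] $K \cap \mu \subseteq Y$ for each $\mu \in K \cap Y \cap \kappa$.
\end{enumerate}
Write $K \lhd Y$ if in addition $\delta_K$ and $K \cap Y$ belong to $Y$. A finite set $A \subseteq \mathcal X$ is \emph{adequate} if for all $K, L \in A$, $\delta_K = \delta_L$ implies $K \unlhd L$, and $\delta_K < \delta_L$ implies $K \lhd L$.
\end{definition}

These relations depend only on $Y \cap \Omega$. If $M$ is a countable model and $A \in M$ is adequate, then clearly $A \cup \{ M \cap \Omega \}$ is adequate.

\begin{lemma}\label{suitable}
If $N$ is suitable, then $K \lhd N$ for all $K \in \mathcal X$.
\end{lemma}

\begin{proof}
Let $x \in K$ be countable. Then $x \cap N \in N$, so some $z \in \mathcal K \cap N$ includes $x \cap N$. As $z \subseteq N$, we have $x \cap N = x \cap z$. The other requirements are immediate.
\end{proof}

\begin{proposition}\label{amalg}
Let $A$ be adequate. Let $Y$ be either a suitable model or a countable model with $Y \cap \Omega \in A$. Then
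$$
A|Y = \{ K \cap Y : K \in A, \ \delta_K \in Y \}
$$
is adequate and belongs to $Y$. If $B \in Y$ is adequate and $A|Y \subseteq B$, then $A \cup B$ is adequate.
\end{proposition}

\begin{proof}
For $K \in A$ with $\delta_K \in Y$, we have $K \lhd Y$ in both cases. Write $K' = K \cap Y$. Then $K' \in \mathcal X \cap Y$ and $\delta_{K'} = \delta_K$. Moreover $x \cap Y \in K'$ for each countable $x \in K$, since $K$ is closed under traces.

Let $K, L \in A$ with $\delta_K \le \delta_L \in Y$. For countable $x \in K'$, the set $x \cap L' = x \cap L$ is a trace of $x$, and it lies in both $L$ and $Y$. Clause (ii) passes from $K$ and $L$ to $K'$ and $L'$. If $\delta_K < \delta_L$, then $K \cap L$ is a countable member of $L$, so $K' \cap L' = (K \cap L) \cap Y \in L'$. Thus $A|Y$ is adequate.

Now let $K \in A$ and $L \in B$. Note that $L \subseteq Y$.

\emph{Case 1:} $\delta_L \le \delta_K \in Y$. Then $K' \in B$, and $K$ and $K'$ have the same intersection with $L$ and with each countable member of $L$. So $L \unlhd K'$ implies $L \unlhd K$, and $L \lhd K'$ implies $L \lhd K$.

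\emph{Case 2:} $\delta_K \le \delta_L$. Again $K' \in B$. For countable $x \in K$, the set $x \cap L = (x \cap Y) \cap L$ lies in $L$ and is a trace of $x \cap Y$, hence of $x$. If $\mu \in K \cap L \cap \kappa$, then $\mu \in Y$, so $K \cap \mu = K' \cap \mu \subseteq L$. If $\delta_K < \delta_L$, then $K \cap L = K' \cap L \in L$.

\emph{Case 3:} $\delta_K \notin Y$. Then $Y$ is countable, $\delta_L < \delta_K$, and $Y \cap \Omega \unlhd K$. Each countable $x \in L \cup \{L\}$ is in $Y \cap \Omega$, so $x \cap K$ is a trace of $x$ lying in $K$. If $\mu \in L \cap K \cap \kappa$, then $L \cap \mu \subseteq Y \cap \mu \subseteq K$. So $L \lhd K$.
\end{proof}

\section{Adding an Unbounded Function}

From now on let $I = \lambda \times \lambda$, which is a subset of $\Omega$.

\begin{definition}
Let $\p$ consist of the pairs $p = (e_p,A_p)$ such that $e_p$ is a finite partial function from $[I]^2$ to $\omega_1$, $A_p$ is adequate, and $e_p(\xi,\eta) < \delta_K$ whenever $\{\xi,\eta\} \in \dom(e_p)$ and $\xi, \eta \in K \in A_p$. The order is reverse inclusion in both coordinates.
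\end{definition}

We write $p \cup r$ for $(e_p \cup e_r, A_p \cup A_r)$ and $p|Y$ for $(e_p \res [Y]^2, A_p|Y)$. If $M$ is a countable model and $p \in M$, then adding $M \cap \Omega$ to $A_p$ gives an extension of $p$. A missing value of $e_p$ can always be set to $0$, so $\p$ adds a total function $e : [I]^2 \to \omega_1$.

\begin{lemma}\label{restrict}
Let $p \in \p$. Let $Y$ be either a suitable model or a countable model with $Y \cap \Omega \in A_p$. Then $p|Y \in \p \cap Y$, and $p \cup r \in \p$ for every $r \le p|Y$ in $\p \cap Y$.
\end{lemma}

\begin{proof}
The values of $e_p$ on $[Y]^2$ lie in $Y$, and the side conditions are handled by Proposition \ref{amalg}. A pair in $\dom(e_p)$ which is included in $Y$ has the same value under $e_r$. So $e_p \cup e_r$ is a function, and $e_p$ respects the members of $A_r$. Suppose that $\{\xi,\eta\} \in \dom(e_r)$ and $\xi, \eta \in K \in A_p$. If $\delta_K \in Y$, then $K \cap Y \in A_r$, and so $e_r(\xi,\eta) < \delta_K$. If not, then $e_r(\xi,\eta) \in Y \cap \omega_1 \subseteq \delta_K$.
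\end{proof}

The analysis of quotients will require several copies of $\p$, glued together over a suitable model.

\begin{definition}
Let $N$ be suitable and $1 \le n < \omega$. Let $\p^n$ be the set of tuples $\vec p = (p^0,\ldots,p^{n-1})$ of conditions in $\p$ such that $p^k|N$ does not depend on $k$, ordered coordinatewise. Let $I^n$ be the quotient of $I \times n$ in which $(\xi,k)$ and $(\xi,l)$ are identified whenever $\xi \in N$, and write $[\xi,k]$ for the class of $(\xi,k)$.
\end{definition}

The model $N$ is suppressed in this notation, and $\p^n$ and $I^n$ never denote Cartesian powers. A generic filter on $\p^n$ gives total functions $e^{(k)} : [I]^2 \to \omega_1$ for $k < n$, which agree on $[I \cap N]^2$. Define $e^n : [I^n]^2 \to \omega_1 + 1$ by
$$
e^n([\xi,k],[\eta,k]) = e^{(k)}(\xi,\eta),
$$
giving the value $\omega_1$ to all pairs which are not of this form. Note that $\p^1$, $I^1$, and $e^1$ are just $\p$, $I$, and $e$. We say that a countable model $M$ \emph{occurs in} $\vec p$ if $M \cap \Omega \in A_{p^k}$ for all $k < n$.

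\begin{proposition}\label{Pn}
Let $N$ be suitable and $1 \le n < \omega$.
\begin{enumerate}
\item Let $M$ be a countable model with $N \in M$. Every member of $\p^n \cap M$ has an extension in which $M$ occurs, and every condition in which $M$ occurs is $(M,\p^n)$-generic.
\item $\p^n$ forces that $e^n$ is unbounded.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For the first statement, add $M \cap \Omega$ to each side condition. Suppose that $M$ occurs in $\vec p$. Since $(p^k|M)|N$ depends only on $p^k|N$, the tuple $\vec p\,|M = (p^k|M)_{k<n}$ is in $\p^n \cap M$. If $\vec r \in \p^n \cap M$ extends it, then $(p^k \cup r^k)_{k<n}$ is in $\p^n$ by Lemma \ref{restrict}. So $\vec p$ is compatible with a member of $D \cap M$ for each dense $D \in M$. The same applies to every extension of $\vec p$.

(2) Let $\gamma < \omega_1$, and let $\vec p_0$ force that $\langle \dot F_\alpha : \alpha < \omega_1 \rangle$ is a sequence of pairwise disjoint finite subsets of $I^n$. Let $\dot E_\alpha$ name the projection of $\dot F_\alpha$ to $I$. By (1), $\omega_1$ is preserved, and any countable set is forced to meet only countably many $\dot E_\alpha$. Fix a countable model $M$ containing these objects and $N$. Choose $\vec p \le \vec p_0$ in which $M$ occurs and which, for some countable $\alpha \notin M$, decides $\dot E_\alpha$ to be a set $E$ disjoint from $M$.

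Let $y$ consist of the elements of the sets in $\bigcup_k A_{p^k}|M$, together with the members of $M \cap I$ mentioned by some $e_{p^k}$. This is a countable set in $M$. As $\vec p\,|M \le \vec p_0$, there is $\vec r \le \vec p\,|M$ in $M$ which, for some $\beta \in M$, decides $\dot E_\beta$ to be a set $E'$ disjoint from $y$. Consider $\xi \in E$ and $\eta \in E'$. Since $\xi \notin M$ and $\eta \in M \setminus y$, the pair $\{\xi,\eta\}$ has no value in $p^k \cup r^k$. For the same reason, any $K$ in the side condition of $p^k \cup r^k$ which contains both has $\delta_K \ge M \cap \omega_1 > \gamma$. So we can give all such pairs the value $\gamma$ in all coordinates. The resulting condition forces $e^n(\dot F_\alpha,\dot F_\beta) \ge \gamma$.
\end{proof}

\begin{corollary}\label{Pbasic}
The poset $\p$ is proper and $\kappa$-c.c., and it forces that $\kappa = \omega_2$ and $e$ is unbounded.
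\end{corollary}

\begin{proof}
Properness and unboundedness are the case $n = 1$ above. Let $D$ be a maximal antichain and let $N$ be suitable with $D \in N$. For any $p \in \p$, some $r \le p|N$ in $N$ extends a member of $D \cap N$, and $r$ is compatible with $p$ by Lemma \ref{restrict}. So $D \subseteq N$, and $|D| < \kappa$.

Let $\omega_1 \le \mu < \kappa$, and consider the sets $K$ containing $\mu$ which appear in side conditions of the generic filter. By density they cover $\mu$, and by (ii) the set $K \cap \mu$ is determined by $\delta_K$. So $\mu$ is a union of $\omega_1$ countable sets.
\end{proof}

\section{The Iteration}

We follow $\p$ by a finite support iteration of length $\lambda$. Stage $j$ uses the indices in $I_j = \{j\} \times \lambda$, and we call $j$ the \emph{stage} of these indices. We define posets $\R_j$ for $j \le \lambda$, and $\R_j$-names $\dot T_j$ and $\dot\q_j$ for $j < \lambda$, as follows.

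If $j$ is even, $\dot T_j$ names a bushy Aronszajn tree with underlying set $\omega_1$ whose order is included in the order of the ordinals, and $\dot\q_j$ names $\q(\dot T_j, \dot e \res [I_j]^2)$. In such a tree, $\Delta(x,y) \le x+1$. If $j$ is odd, $\dot T_j$ names a tree on $\omega_1$ with no uncountable chain, and $\dot\q_j$ names $\Sp(\dot T_j)$. For uniformity, we identify a non-empty $s \in \Sp(\dot T_j)$ with the function sending the single index $(j,0)$ to $s$. So in both cases a condition is a finite function on a subset of $I_j$ whose values are finite subsets of $\omega_1$ or of $\omega_1 \times \omega$.

\begin{definition}
Let $\R_j$ consist of the pairs $r = (p,q)$ such that:
\begin{enumerate}
\item $p \in \p$, $q$ is a finite function, $\dom(q) \subseteq j \times \lambda$, and $[\dom(q)]^2 \subseteq \dom(e_p)$;
\item for all $i < j$, the pair $r \res i = (p, q \res (i \times \lambda))$ is in $\R_i$ and forces that $q_i = q \res I_i$ is in $\dot\q_i$.
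\end{enumerate}
Let $r' = (p',q') \le (p,q)$ if $p' \le p$ and for all $i < j$, $r' \res i$ forces that $q'_i \le q_i$. Let $\R = \R_\lambda$.
\end{definition}

Since the conditions of the iterands are finite ground model objects, $\R_j$ is dense in the usual iteration of $\p$ followed by $\langle \dot\q_i : i < j \rangle$ with finite support. By Lemmas \ref{ecc} and \ref{special}, Theorem \ref{ccc}, and induction, the part after $\p$ is forced to be $e$-c.c. So each $\R_j$ is proper and $\kappa$-c.c., and has size $\lambda$.

It remains to specify the trees. All conditions come from a fixed set of size $\lambda$. As $\lambda^{<\kappa} = \lambda$, we can list in advance all potential nice names of size less than $\kappa$ for binary relations on $\omega_1$, so that each appears cofinally often at both even and odd stages. Let $\dot T_j$ be interpreted as the $j$th name on the list whenever that is an $\R_j$-name which yields a tree of the required kind, and as some other tree of that kind otherwise.

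\begin{proposition}\label{Rbasic}
The poset $\R$ is proper and $\kappa$-c.c., and it forces \textup{(1)--(3)} of Theorem 2.
\end{proposition}

\begin{proof}
We have $\kappa = \omega_2$ by Corollary \ref{Pbasic}, and $2^{\omega_1} \le \lambda$ by counting nice names. Since $\cf(\lambda) \ge \kappa$, each relation on $\omega_1$ in the extension has a nice $\R_j$-name for some $j < \lambda$. So every tree of height and size $\omega_1$ with no cofinal branch is specialized at some stage. Likewise, a copy of every bushy Aronszajn tree, enumerated level by level, is treated at some even stage. Lemmas \ref{generic} and \ref{bushy} now give (2). And (2) implies that $2^\omega \ge \lambda$.
\end{proof}

\section{Exact Reductions}

In this section and the next, fix a suitable model $N$ which contains the sequence of posets and names just defined. For $r = (p,q) \in \R$, let $r|N = (p|N, q \res N)$. This is a member of $N$, although we do not assert that it is a condition.

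Fix $j \le \lambda$. If $j^*$ is the least ordinal in $N$ with $j^* \ge j$, then $\R_j \cap N = \R_{j^*} \cap N$. So we can apply elementarity to $\R_{j^*}$ even when $j \notin N$. In particular, members of $\R_j \cap N$ which are compatible in $\R_j$ are compatible in $\R_j \cap N$.

\begin{definition}
A condition $s \in \R_j \cap N$ is an \emph{exact reduction} of $r \in \R_j$ if for every $s' \le s$ in $\R_j \cap N$, there is $r' \le r, s'$ in $\R_j$ with $r'|N = s'$.
\end{definition}

This relation persists when $s$ is strengthened within $\R_j \cap N$ and when $r$ is weakened.

\begin{lemma}\label{copy}
Suppose that $r = (p,q) \in \R_j$, $r \le s_0 \in \R_j \cap N$, and $y \subseteq N$ is countable. Then $r$ has an exact reduction $s = (\bar p,\bar q) \le s_0$ such that $\bar p \le p|N$, $q \res N \subseteq \bar q$, and $\dom(\bar q) \setminus \dom(q)$ is disjoint from $y$.
\end{lemma}

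\begin{proof}
Replacing $p$ by $p \cup (p|N)$, which has the same restriction to $N$, we may assume that $p \le p|N$. Let $a \subseteq I$ be the finite set of indices mentioned by $e_p$ or $q$. Enlarge $y$ to include $a \cap N$ and $K \cap N$ for all $K \in A_p$. Then $y \in N$. By elementarity, there are $s = (\bar p,\bar q) \in \R_j \cap N$, an injection $f : a \to I \cap N$, and a map $K \mapsto \bar K$ from $A_p$ to $A_{\bar p}$ such that:
\begin{enumerate}
\item[(a)] $s \le s_0$ and $\bar p \le p|N$;
\item[(b)] $f$ is the identity on $a \cap N$, and $f(\xi) \notin y$ for $\xi \in a \setminus N$;
\item[(c)] if the stage of $\xi \in a$ is in $N$, then $f(\xi)$ has the same stage;
\item[(d)] $\dom(\bar q) = f[\dom(q)]$, and $\bar q(f(\xi)) = q(\xi)$ for $\xi \in \dom(q)$;
\item[(e)] $e_{\bar p}(f(\xi),f(\eta)) = e_p(\xi,\eta)$ whenever the latter is defined;
\item[(f)] $\delta_{\bar K} = \delta_K$ and $(K \cap N) \cup f[K \cap a] \subseteq \bar K$.
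\end{enumerate}
Indeed, these requirements can be written with finitely many parameters from $N$, and $r$ satisfies them with the identity maps. It remains to show that $s$ is an exact reduction of $r$.

Let $s' = (p',q') \le s$ be in $\R_j \cap N$. By Lemma \ref{restrict}, $p \cup p' \in \p$. Define $p^*$ by adding to it a value for each pair $\{\xi,\eta\} \notin \dom(e_p)$ with $\xi \in \dom(q) \setminus N$ and $\eta \in \dom(q')$. If $\eta = f(\xi)$, the value is a countable limit ordinal above all countable ordinals mentioned in the values of $q$. Otherwise, let
\begin{equation}\label{twin}
e_{p^*}(\xi,\eta) = e_{p'}(f(\xi),\eta).
\end{equation}
If $\xi \in \dom(q) \setminus N$, $\eta \in \dom(q')$, and the pair is already in $\dom(e_p)$, then $\eta \in a \cap N$. In that case $\eta \ne f(\xi)$ and (\ref{twin}) holds as well, by (b) and (e).

To see that $p^* \in \p$, suppose that one of the new pairs lies in some $K \in A_p \cup A_{p'}$. Since $\xi \notin N$, we have $K \in A_p$. Then $\eta \in K \cap N \subseteq y$, so $\eta \ne f(\xi)$. By (f), $f(\xi)$ and $\eta$ are in $\bar K \in A_{p'}$. So the value in (\ref{twin}) is less than $\delta_K$.

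Let $q^* = q' \cup (q \res (I \setminus N))$ and $r^* = (p^*,q^*)$. Then $r^*|N = s'$. We show by induction on $i \le j$ that $r^* \res i$ is a condition extending $r \res i$ and $s' \res i$. Only the step from $i$ to $i+1$ needs comment. If $i \notin N$, then $q^*_i = q_i$ and $q'_i = \emptyset$. If $i \in N$ is odd, then $q^*_i = q'_i$, which is forced to extend $\bar q_i$ and hence $q_i$.

Let $i \in N$ be even, and work in an extension by $\R_i$ below $r^* \res i$. There $q_i$ is a condition and $q'_i \le \bar q_i$. For every $\xi \in \dom(q_i)$, the index $f(\xi)$ is in $\dom(\bar q_i)$ and
$$
q(\xi) \subseteq q^*(\xi) \subseteq q'(f(\xi)).
$$
The bound on $q^*(\xi)\dn \cap q^*(\eta)\dn$ is inherited from $q'_i$ if both indices are in $N$, and from $q_i$ if neither is. If $\xi \notin N$ and $\eta \in N$, it follows from (\ref{twin}) when $\eta \ne f(\xi)$, and from the choice of a large value when $\eta = f(\xi)$. So $q^*_i$ is a condition. It extends $q'_i$, with which it agrees on $\dom(q'_i)$. Finally, for distinct $\xi, \eta \in \dom(q_i)$,
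\begin{align*}
q^*(\xi)\dn \cap q^*(\eta)\dn &\subseteq q'(f(\xi))\dn \cap q'(f(\eta))\dn \\
&= \bar q(f(\xi))\dn \cap \bar q(f(\eta))\dn = q(\xi)\dn \cap q(\eta)\dn.
\end{align*}
So $q^*_i \le q_i$.
\end{proof}

\begin{definition}
For $1 \le n < \omega$, let $\R^n_j$ be the set of tuples $\vec r = (r^0,\ldots,r^{n-1})$ from $\R_j$ such that $r^k|N$ does not depend on $k$, ordered coordinatewise. An \emph{exact reduction} of $\vec r$ is a condition which is an exact reduction of every $r^k$.
\end{definition}

We write $r^k = (p^k,q^k)$. Note that $\R^1_j = \R_j$. The following consequence of the definitions will be used repeatedly.
\begin{enumerate}
\item[$(\dagger)$] If $s$ is an exact reduction of each of $r^0,\ldots,r^{n-1} \in \R_j$, then there is $\vec t \in \R^n_j$ with $t^k \le r^k, s$ for all $k < n$.
\end{enumerate}

\begin{lemma}\label{common}
If $\vec r \in \R^n_j$ and $r^0 \le s_0 \in \R_j \cap N$, then $\vec r$ has an exact reduction below $s_0$.
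\end{lemma}

\begin{proof}
We claim that whenever $\vec r \in \R^n_j$ and $r^k \le s_0 \in \R_j \cap N$, there are an exact reduction $s \le s_0$ of $r^k$ and $\vec t \le \vec r$ in $\R^n_j$ with $t^l \le s$ for all $l < n$. The lemma follows by applying the claim for $k = 0,\ldots,n-1$ in turn, each time to the output of the previous step.

Let $y$ consist of the elements of $K \cap N$ for $K \in \bigcup_l A_{p^l}$, together with the indices in $N$ mentioned by some $e_{p^l}$ or $q^l$. Apply Lemma \ref{copy} to $r^k$, $s_0$, and $y$ to get $s = (\bar p,\bar q)$. Fix $l < n$. Since $r^l|N = r^k|N$, we have $p^l \cup \bar p \in \p$, and $q^l$ and $\bar q$ agree on their common domain.

Suppose that $\xi \in \dom(q^l) \setminus \dom(\bar q)$ and $\eta \in \dom(\bar q) \setminus \dom(q^l)$. Then $\xi \notin N$ and $\eta \in N \setminus y$. So $p^l \cup \bar p$ gives this pair no value, and no member of its side condition contains both indices. Give all such pairs a countable limit value above all countable ordinals mentioned in the values of $q^l$ and $\bar q$. Let $t^l$ consist of the resulting member of $\p$ together with $q^l \cup \bar q$.

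By induction on the stages, $t^l$ is a condition extending $r^l$ and $s$. At an odd stage, $q^l_i$ and $\bar q_i$ are equal or one of them is empty. At an even stage, the union agrees with each of them on its domain, and the bounds for the new pairs hold trivially. As $t^l|N = s$ for every $l$, the claim is proved.
\end{proof}

\begin{lemma}\label{project}
Let $\vec\Gamma$ be a generic filter on $\R^n_j$.
\begin{enumerate}
\item For $m \ge 1$ and any injection $\sigma : m \to n$, the tuples $(r^{\sigma(k)})_{k<m}$ for $\vec r \in \vec\Gamma$ generate a generic filter on $\R^m_j$. In particular, the $k$th coordinates generate a generic filter $\Gamma^k$ on $\R_j$.
\item The set $\Gamma_N = \Gamma^k \cap N$ does not depend on $k$, and is a generic filter on $\R_j \cap N$.
\item Every member of $\vec\Gamma$ has an exact reduction in $\Gamma_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $D \subseteq \R^m_j$ be dense open and $\vec r \in \R^n_j$. Let $s$ be an exact reduction of $\vec r$. By $(\dagger)$, there is $\vec t \in D$ with $t^k \le r^{\sigma(k)}, s$ for all $k < m$. By Lemma \ref{common}, $\vec t$ has an exact reduction $s' \le s$. Apply $(\dagger)$ to $s'$ and the tuple obtained from $\vec r$ by replacing each $r^{\sigma(k)}$ with $t^k$. This gives an extension of $\vec r$ whose projection is in $D$.

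(2) Given $\vec r$ and a dense $D \subseteq \R_j \cap N$, there is an exact reduction of $\vec r$ in $D$, and by $(\dagger)$ some extension of $\vec r$ has all of its coordinates below it. So $\bigcap_k \Gamma^k$ meets every such $D$. Since compatibility in $\R_j$ and in $\R_j \cap N$ agree, (2) follows.

(3) For any $\vec r\,' \le \vec r$, an exact reduction $s$ of $\vec r\,'$ is also one of $\vec r$, and some extension of $\vec r\,'$ has all of its coordinates below $s$. Now use genericity.
\end{proof}

\section{Quotients Have the Approximation Property}

We first show that the posets $\R^n_j$ form an iteration. Given a generic filter $\vec\Gamma$ on $\R^n_j$, where $j < \lambda$, let $T^k_j$ and $\q^k_j$ be the interpretations of $\dot T_j$ and $\dot\q_j$ by $\Gamma^k$. Let $\q^{[n]}_j$ be the suborder of $\prod_{k<n} \q^k_j$ consisting of the tuples whose members have the same restriction to $N$.

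\begin{lemma}\label{iteration}
For all $j \le \lambda$, $\R^n_j$ is forcing equivalent to $\p^n$ followed by the finite support iteration of $\langle \dot\q^{[n]}_i : i < j \rangle$.
\end{lemma}

\begin{proof}
We can identify $\R^n_0$ with $\p^n$, and $\R^n_j = \bigcup_{i<j} \R^n_i$ for limit $j$. Suppose that $i < j$, $\vec r \in \R^n_j$, and $\vec t \in \R^n_i$ extends the coordinatewise restriction $\vec r \res i$. Append to $\vec t$ the stages of $\vec r$ from $i$ on, and set any missing values of the functions on pairs to $0$. This gives a common extension in $\R^n_j$. So $\R^n_i$ is a regular suborder of $\R^n_j$.

It remains to check that the order-preserving map
$$
\vec r \mapsto (\vec r \res j, (q^k_j)_{k<n})
$$
is a dense embedding of $\R^n_{j+1}$ into $\R^n_j * \dot\q^{[n]}_j$. Suppose that $\vec t$ forces a ground model tuple $(u^k)_{k<n}$ into $\dot\q^{[n]}_j$. Each $\Gamma^k$ is generic by Lemma \ref{project}. So we can extend $\vec t$ until its $k$th coordinate forces $u^k \in \dot\q_j$ in $\R_j$, for every $k$, and all necessary pairs have values. Appending $u^k$ to the $k$th coordinate then gives a member of $\R^n_{j+1}$. Hence the range is dense. The same argument, applied also to statements $u^k \le q^k_j$, shows that conditions with compatible images are compatible.
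\end{proof}

Consider the following statement.
\begin{enumerate}
\item[$(*)_j$] For every $n \ge 1$, $\p^n$ forces that the iteration of $\langle \dot\q^{[n]}_i : i < j \rangle$ is $e^n$-c.c.
\end{enumerate}
Say that $M$ \emph{occurs in} $\vec r$ if it occurs in $\vec p$. Assume $(*)_j$, and let $M$ be a countable model containing $N$, $j$, and the iteration. By Proposition \ref{Pn}(1) and the c.c.c., every $\vec r \in \R^n_j$ in which $M$ occurs is $(M,\R^n_j)$-generic. The point of the next proof is that $M$ still occurs after we duplicate coordinates.

\begin{lemma}\label{approx}
Assume $(*)_j$. Let $\vec\Gamma$ be a generic filter on $\R^n_j$, and let $W$ be either $V[\Gamma_N]$ or $V[\Gamma^0]$. If $b \in V[\vec\Gamma]$ is a set of ordinals and $b \cap a \in W$ for every countable $a \in V$, then $b \in W$.
\end{lemma}

\begin{proof}
Let $m = 0$ if $W = V[\Gamma_N]$, and let $m = 1$ otherwise. Fix a name $\dot b$ for $b$. By density, there is a countable model $M \in V$, containing $\dot b$, $N$, $j$, and the iteration, which occurs in some member of $\vec\Gamma$. Since $b \cap M \in W$, it is the interpretation of a name $\dot c$ by $\Gamma_N$ (if $m = 0$) or by $\Gamma^0$ (if $m = 1$). Fix $\vec r \in \vec\Gamma$ which forces this and in which $M$ occurs. Let
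$$
\vec r\,^* = (r^0,\ldots,r^{n-1},r^m,\ldots,r^{n-1}) \in \R^{2n-m}_j.
$$

A generic filter $\vec\Gamma^*$ containing $\vec r\,^*$ induces two generic filters on $\R^n_j$ containing $\vec r$. One comes from the first $n$ coordinates, and the other from the first $m$ and the last $n-m$ coordinates. Let $b'$ and $b''$ be the corresponding interpretations of $\dot b$. The two filters give the same interpretation of $\dot c$, so $b' \cap M = b'' \cap M$. Both $b'$ and $b''$ belong to $M[\vec\Gamma^*]$. As $M$ occurs in $\vec r\,^*$, the model $M[\vec\Gamma^*]$ has the same ordinals as $M$. By elementarity, $b' = b''$. Thus $\vec r\,^*$ forces that the two interpretations of $\dot b$ are equal.

Call $\vec t \le \vec r$ \emph{admissible} if it has an exact reduction in $\Gamma_N$ and, in case $m = 1$, $t^0 \in \Gamma^0$. The set of admissible conditions is in $W$. By Lemma \ref{project}(3), it contains every extension of $\vec r$ in $\vec\Gamma$.

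We claim that two admissible conditions $\vec t$ and $\vec u$ cannot decide a statement $\alpha \in \dot b$ in opposite ways. If $m = 0$, some $s \in \Gamma_N$ is an exact reduction of both. Applying $(\dagger)$ to the concatenation of $\vec t$ and $\vec u$ gives an extension of $\vec r\,^*$ which forces $b' \ne b''$, a contradiction. If $m = 1$, choose $v \in \Gamma^0$ below $t^0$ and $u^0$. By Lemma \ref{project}(3) for $\Gamma^0$, some $s \in \Gamma_N$ is an exact reduction of $v$, $\vec t$, and $\vec u$. Applying $(\dagger)$ to $(v,t^1,\ldots,t^{n-1},u^1,\ldots,u^{n-1})$ gives the same contradiction.

It follows that $b$ is the set of $\alpha$ such that some admissible condition forces $\alpha \in \dot b$. So $b \in W$.
\end{proof}

If $T \in W$ is a tree on $\omega_1$ of height $\omega_1$ and $b$ is a cofinal branch of it, then for countable $a$, the set $b \cap a$ consists of the members of $a$ below some one node. So under the assumptions of Lemma \ref{approx}, every cofinal branch of $T$ in $V[\vec\Gamma]$ is in $W$.

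\begin{thm}\label{star}
The statement $(*)_j$ holds for all $j \le \lambda$.
\end{thm}

\begin{proof}
We use induction on $j$, for all $n$ simultaneously. The case $j = 0$ is Proposition \ref{Pn}(2). By Lemma \ref{ecc}(3), it suffices to assume $(*)_j$, where $j < \lambda$, and show that $\q^{[n]}_j$ is $e^n$-c.c.\ in $V[\vec\Gamma]$ for any generic filter $\vec\Gamma$ on $\R^n_j$.

By $(*)_j$, $e^n$ is unbounded in $V[\vec\Gamma]$. Each $T^k_j$ has no uncountable chain in $V[\Gamma^k]$. By Lemma \ref{approx}, with the coordinates permuted, it has none in $V[\vec\Gamma]$ either.

\emph{Case 1:} $j \in N$. For all $x, y < \omega_1$, the conditions deciding whether $x$ is below $y$ in $\dot T_j$ are dense in $\R_j \cap N$, by elementarity. So the trees $T^k_j$ are all equal to one tree $T$, by Lemma \ref{project}(2). If $j$ is odd, then $(j,0) \in N$, so $\q^{[n]}_j$ is isomorphic to $\Sp(T)$ and Lemma \ref{special} applies. If $j$ is even, identify a tuple $(u^k)_{k<n} \in \q^{[n]}_j$ with the function $[\xi,k] \mapsto u^k(\xi)$. This is well defined because the $u^k$ agree on $N$. The pairs on which $e^n$ is countable are exactly those coming from a single coordinate. So $\q^{[n]}_j$ is identified with the suborder of $\q(T,e^n)$ of conditions using only indices of stage $j$, and Theorem \ref{ccc} applies.

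\emph{Case 2:} $j \notin N$. Then $I_j \cap N = \emptyset$, so $\q^{[n]}_j$ is the full product. Let $T$ be the disjoint union of the trees $T^k_j$. If $j$ is odd, the product is isomorphic to $\Sp(T)$. If $j$ is even, it is isomorphic to the suborder of $\q(T,e^n)$ of conditions which use only indices $[\xi,k]$ of stage $j$ and assign to $[\xi,k]$ a subset of $T^k_j$. Again Lemma \ref{special} and Theorem \ref{ccc} apply.
\end{proof}

Taking $j = \lambda$ and $n = 1$, we obtain the result we need.

\begin{corollary}\label{quotient}
Let $\Gamma$ be a generic filter on $\R$. Then $\Gamma \cap N$ is a generic filter on $\R \cap N$. If $b \in V[\Gamma]$ is a set of ordinals and $b \cap a \in V[\Gamma \cap N]$ for every countable $a \in V$, then $b \in V[\Gamma \cap N]$.
\end{corollary}

\section{The Main Theorems: Part 2}

\begin{thm}\label{main}
Assume that $\kappa$ is inaccessible, $\lambda \ge \kappa$, $\lambda^{<\kappa} = \lambda$, and $\KC(\kappa,\lambda)$ holds. Then $\R$ is proper and $\kappa$-c.c., and it forces \textup{(1)--(4)} of Theorem 2.
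\end{thm}

\begin{proof}
By Proposition \ref{Rbasic}, only (4) remains. Let $\Gamma$ be generic, and let $T \in V[\Gamma]$ be a tree on $\omega_1$ of height $\omega_1$. Choose a suitable model $N$ containing the iteration and a name for $T$. By elementarity, each instance of the order of $T$ is decided on a dense subset of $\R \cap N$, so $T \in V[\Gamma \cap N]$. By Corollary \ref{quotient}, all cofinal branches of $T$ lie in $V[\Gamma \cap N]$. This is an extension by a poset of size less than $\kappa$, so it has fewer than $\kappa$ subsets of $\omega_1$. Since $\kappa = \omega_2$ in $V[\Gamma]$, $T$ is not a weak Kurepa tree.
\end{proof}

\begin{proof}[Proof of Theorem 2]
In $L$, $\kappa$ is inaccessible and $\cf(\lambda) \ge \kappa$, so $\lambda^{<\kappa} = \lambda$ there. Apply Lemma \ref{KC} and Theorem \ref{main} in $L$. If $\lambda = \kappa$, they apply in $V$.
\end{proof}

\begin{corollary}
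The following are equiconsistent.
\begin{enumerate}
\item There is an inaccessible cardinal.
\item There is no weak Kurepa tree, and every Aronszajn tree has $2^{\omega_1}$ pairwise strongly almost disjoint subtrees.
\end{enumerate}
\end{corollary}

We turn to guessing models (\cite{VW}, \cite{CK}). An elementary substructure $X \prec H(\vartheta)$ with $|X| = \omega_1 \subseteq X$ is \emph{guessing} if, whenever $\rho \in X$ is an ordinal, $d \subseteq \rho$, and $d \cap a \in X$ for all countable $a \in X$, there is $d^* \in X$ with $d^* \cap X = d \cap X$. The principle \textsf{GMP} says that for every regular $\vartheta \ge \omega_2$ such models are stationary in $[H(\vartheta)]^{\omega_1}$. The principle \textsf{IGMP} says the same of models which remain guessing in all $\omega_1$-preserving generic extensions. By results of Cox and Krueger \cite{CK} and Krueger \cite{guessing}, \textsf{GMP} together with (3) of Theorem 2 implies \textsf{IGMP} (see \cite[Section 13]{KS2}).

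\begin{proof}[Proof of Theorem 3]
First force with $\col(\omega,<\mu)$ for some inaccessible $\mu < \kappa$. This preserves the supercompactness of $\kappa$ and the equation $\lambda^{<\kappa} = \lambda$, and it gives $\KC(\kappa,\lambda)$. Call the resulting model $V$, and let $\Gamma$ be generic for $\R$ over it. By Theorem \ref{main} and the result just quoted, it suffices to verify \textsf{GMP} in $V[\Gamma]$. We follow the usual argument.

Let $\vartheta \ge \kappa$ be regular and let $\dot F$ name a finitary function on the $H(\vartheta)$ of the extension. By Magidor's characterization of supercompactness \cite{magidor}, there is a model $N \prec H(\chi)$ containing $\vartheta$, $\dot F$, and the iteration, such that $|N| < \kappa$, $N \cap \kappa \in \kappa$, and the transitive collapse $\pi$ maps $N$ onto $H(\bar\chi)$ for some regular uncountable $\bar\chi$. Such an $N$ is countably closed, hence suitable. By the $\kappa$-c.c., $N[\Gamma]$ has the same ordinals as $N$. The filter $\pi[\Gamma \cap N]$ is generic over $V$ for $\pi(\R)$ by Corollary \ref{quotient}. So $\pi$ extends to an isomorphism of $N[\Gamma]$ with $H(\bar\chi)^{V[\Gamma \cap N]}$.

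The set $X = N[\Gamma] \cap H(\vartheta)^{V[\Gamma]}$ is an elementary substructure of size $\omega_1$ which includes $\omega_1$ and is closed under $\dot F^\Gamma$. Let $\rho \in X$ and $d \subseteq \rho$, and assume that $d \cap a \in X$ for all countable $a \in X$. Put $\bar d = \pi[d \cap N]$. If $\bar a \subseteq \pi(\rho)$ is a countable set in $V$, then $a = \pi^{-1}(\bar a)$ is a countable member of $X$, and
$$
\bar d \cap \bar a = \pi(d \cap a) \in V[\Gamma \cap N].
$$
By Corollary \ref{quotient}, $\bar d \in V[\Gamma \cap N]$. As $\bar d$ is bounded in $\bar\chi$, it equals $\pi(d^*)$ for some $d^* \in N[\Gamma]$. Then $d^* \in X$ and $d^* \cap X = d \cap X$. So $X$ is guessing.
\end{proof}

\end{document}
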